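\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\mc}{\mathcal}
\newcommand{\tl}{\tilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{Stochastic Athermal Systems at Finite Size: Convergent Expansion and Exact Inverse Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-Gaussian Langevin equation for a tracer in an athermal bath, and the associated inverse formula, are known as formal limits of infinite system size. We extend both to finite size. For bounded and Lipschitz continuous kick rates, we prove an error bound for the Langevin equation that is uniform in time, and we show that its steady state is the first term of a geometrically convergent series. We next prove that the steady distributions under constant external forces form a complete set once the system size exceeds an explicit threshold. This gives an exact inverse formula for the entire state-dependent transition rate. A counterexample shows that some such threshold is necessary. We also obtain a formula that uses $N$ forces and has an error of $N$th order in the inverse system size, and we apply it to a granular rotor.
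\end{abstract}

\maketitle

{\it Introduction.}
Non-Gaussian fluctuations have been measured in granular, biological, and electrical systems~\cite{Gnoli,BenIsaac,Gabelli}. They carry information on the environment that is lost in the Gaussian model given by van Kampen's expansion~\cite{vanKampen}. Kanazawa, Sano, Sagawa, and Hayakawa (KSSH) explained how they survive in a large system~\cite{KSSH1}. When a thermal bath supplies the friction, the state dependence of the athermal kicks drops out at leading order in the inverse system size $\eps$, and the tracer obeys a Langevin equation with white non-Gaussian noise. Since this equation is solvable~\cite{Eliazar}, the kick statistics can be read off from the steady probability distribution function (PDF) of the velocity (see also Ref.~\cite{Jongbloed}). The derivation was later extended to nonlinear friction and connected to the Gaussian limit~\cite{KSSH2}. The inverse formula was adapted to anisotropic granular gases and tested by molecular dynamics~\cite{Sano}.

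These results are formal limits $\eps\to0$. They come without error bounds, and the inverse formula returns the transition rate only for a tracer at rest. The way in which the bath responds to the tracer's motion is discarded at the outset. This leads us to ask: {\it Can steady PDFs determine a state-dependent athermal bath exactly, at finite system size?} A single PDF is not enough, because the rate depends on both the velocity and the jump. One can obtain more data by applying constant forces, but each PDF then mixes the rates at all velocities. Recent identifiability theorems for steady states, some of which use such forces, concern diffusions without jumps~\cite{Zweig,Schwank} or linear equations with state-independent noise~\cite{Saleh,Recke}. To our knowledge, none covers state-dependent jumps.

In this Letter, we give an affirmative answer under explicit conditions. We first replace the formal limit of Ref.~\cite{KSSH1} by an error bound and a convergent expansion, whose ratio is independent of the temperature. We then show that the driven steady PDFs are eigenfunctions of a single operator, and that they are complete. An exact inverse formula follows. We also construct different baths that share all their steady PDFs, so that completeness cannot hold without conditions. Finally, we give an inverse formula of arbitrary order that needs finitely many forces, and use it to remove the leading bias of the KSSH formula for a granular rotor.

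{\it Setup.}
We adopt the model of Refs.~\cite{KSSH1,KSSH2} and add a constant force $\eps f$. In terms of the scaled velocity $V\equiv v/\eps$, the equation of motion is
\begin{equation}
\frac{d\hat V}{dt}=f-F(\hat V)+\sqrt{2D}\,\hat\xi_G+\hat\eta_A(t;\eps\hat V).\label{eq:model}
\end{equation}
Here $\hat\xi_G$ is unit white Gaussian noise, $D\equiv\gamma\mc T$, and $T=\eps^2\mc T$ is the temperature. The athermal force $\hat\eta_A$ changes $V$ by $Y$ at rate $W(v;Y)$. The friction is $F(V)=\gamma V+F_1(V)$, where $\gamma>0$ and $F_1$ is bounded and nondecreasing. Thus $F_1=0$ is the case of Ref.~\cite{KSSH1}, and $F_1\propto{\rm sgn}\,V$ adds dry friction.

Unless stated otherwise, we assume $\mc T>0$ and
\begin{equation}
\begin{split}
W(v;Y)&\le W_*(Y),\\
|W(v;Y)-W(v';Y)|&\le W_*(Y)|v-v'|/v_*,
\end{split}\label{eq:assump}
\end{equation}
with finite moments $m_n\equiv\int dY|Y|^nW_*(Y)$ for $n=0,1,2$. The velocity $v_*$ is the scale on which the bath varies, and $\delta\equiv\eps/v_*$ is our expansion parameter. For each $f$ there is a unique steady PDF $P_f$ (Appendix~\ref{App1}). Its average is written as $\la\cdots\ra_f$.

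It is convenient to describe the kicks by the probability flux they carry, as in level-crossing theory~\cite{Brill}. We define
\begin{equation}
k(v;r)\equiv\begin{cases}\int_r^\infty dY\,W(v;Y)&(r>0)\\[2pt]-\int_{-\infty}^r dY\,W(v;Y)&(r<0)\end{cases}
\end{equation}
and $(KP)(V)\equiv\int dU\,k(\eps U;V-U)P(U)$. The master equation then takes the form
\begin{equation}
\p_tP=\p_V(A-f)P,\quad A\equiv F(V)+D\p_V-K.\label{eq:master}
\end{equation}
The adjoint of $K$ is $(K^\dagger h)(V)=\int dr\,k(\eps V;r)h(V+r)$.

{\it Main results.}
Let $V_f$ be the point where $F-f$ changes sign, and set $v_f\equiv\eps V_f$ and $X\equiv V-V_f$. Freezing the rate at $v_f$ gives the non-Gaussian Langevin equation
\begin{equation}
\frac{d\hat V^0}{dt}=f-F(\hat V^0)+\sqrt{2D}\,\hat\xi_G+\hat\xi_{NG},\label{eq:NGL}
\end{equation}
where $\hat\xi_{NG}$ is white noise with rate $W(v_f;Y)$. We mark quantities of this model by the index $0$. The velocity fluctuation is bounded by the scale $\sigma\equiv m_1/\gamma+(\mc T+m_2/2\gamma)^{1/2}$.

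Suppose that both processes start from the same state, with $\la X^2\ra\le\sigma^2$. They can then be realized on a common probability space such that
\begin{equation}
\la|\hat V(t)-\hat V^0(t)|\ra\le\frac{\delta m_1}{\gamma}\,\sigma\qquad\text{for all }t\ge0.\label{eq:path}
\end{equation}
The steady state can be obtained to all orders. Let $\Delta\equiv K^\dagger-K_0^\dagger$, and let $S\varphi$ be the bounded solution $h$ of
\begin{equation}
(F-f-D\p_V-K_0^\dagger)h=\varphi-\la\varphi\ra_f^0.\label{eq:Stein}
\end{equation}
For any observable with $|\varphi'|\le1$ and any $N\ge1$, we find
\begin{gather}
\Big|\la\varphi\ra_f-\sum_{n=0}^{N-1}\la(\Delta S)^n\varphi\ra_f^0\Big|\le\sigma\theta_1^N,\label{eq:series}\\
\theta_1\equiv3\delta m_1(\gamma+2m_0)/\gamma^2.\notag
\end{gather}
The bounds (\ref{eq:path}) and (\ref{eq:series}) constitute our first main result, and are proved in Appendices~\ref{App1} and~\ref{App2}. For $\theta_1<1$, the exact steady state is a convergent series whose terms are all averages in the Langevin model. The ratio $\theta_1$ depends on neither $f$ nor $\mc T$. Hence the accuracy relative to $\sigma$ does not rely on the scaling $T\propto\eps^2$ assumed in Ref.~\cite{KSSH1}.

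The order $\eps$ in Eq.~(\ref{eq:path}) is optimal. Indeed, for $F_1=0$ and $\varphi=V$, the $n=1$ term is $\eps\alpha(v_f)\alpha'(v_f)/\gamma^2+o(\eps)$ whenever the mean force $\alpha(v)\equiv\int dY\,YW(v;Y)$ is differentiable.

We now turn to the inverse problem. The total flux vanishes in a steady state, so that
\begin{equation}
AP_f=fP_f.\label{eq:eigen}
\end{equation}
The measured PDFs are therefore eigenfunctions of one operator $A$, and the applied forces are the eigenvalues. We assume either of the following conditions.

(a) {\it Large but finite system:} $F_1=0$ and
\begin{gather}
\theta_2\equiv\delta\left[\frac{m_1}{\gamma}+C\left(\frac{m_1^2}{\gamma}+\frac{m_2}{2}\right)\right]<1,\label{eq:conda}\\
C\equiv\frac1\gamma\int_0^\infty du\,e^{m_1u/\gamma-\mc Tu^2/2}.\notag
\end{gather}

(b) {\it Rare or weak kicks:} $m_1<\gamma\sqrt{2\mc T}$, with arbitrary $\eps$ and $F_1$.

Under the scaling of Ref.~\cite{KSSH1}, $\gamma$ and $\mc T$ are fixed, and condition (a) holds for all $\eps$ below an explicit threshold.

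Let $f_1,f_2,\dots$ be any bounded infinite sequence of distinct forces, and write $P_j\equiv P_{f_j}$. We prove in Appendix~\ref{App3} that {\it the $P_j$ span a dense subspace of $L^2(\mathbb R)$}. Introduce the measurable quantities
\begin{equation}
J_j\equiv(F-f_j+D\p_V)P_j,\qquad G_{jl}\equiv\int dV\,P_jP_l.
\end{equation}
Completeness then yields
\begin{equation}
k(\eps U;V-U)=\lim_{N\to\infty}\sum_{j,l=1}^NJ_j(V)\,(G_N^{-1})_{jl}\,P_l(U),\label{eq:inverse}
\end{equation}
where $G_N$ is the $N\times N$ block of $G$. The limit holds in $L^2(dU)$ for every $V$, and the rate is recovered as $W(v;Y)=-\p_Yk(v;Y)$ for $Y\ne0$. The exact inverse formula (\ref{eq:inverse}) is our second main result.

Equation~(\ref{eq:inverse}) involves no limit in $\eps$. It gives the rate at every velocity, even if the forces are confined to an arbitrarily short interval. Under condition (b) it also covers added dry friction. Moreover, no other Markovian dynamics whose generator maps test functions into $L^2$ has the same steady PDFs. The friction and the temperature are thus determined by the data as well.

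We do not claim that Eq.~(\ref{eq:inverse}) is stable against noisy data, since $G_N$ becomes nearly singular. For practical use we give a version with finitely many forces. Let $F_1=0$ and $\mc T\ge0$. The target is the cumulant function
\begin{equation}
\Phi(v;s)\equiv\int dY\,W(v;Y)(e^{isY}-1)-Ds^2
\end{equation}
at a chosen velocity $v_0$. We apply $N$ forces $f_j=\gamma(v_0/\eps+a_j)$ with distinct fixed numbers $a_j$, and measure $\tl P_j(s)\equiv\la e^{is(V-v_0/\eps)}\ra_{f_j}$. We determine weights $c_j(s)$ from
\begin{equation}
\sum_{j=1}^Nc_j\,\p_s^n\tl P_j=\delta_{n0}\qquad(n=0,\dots,N-1).\label{eq:weights}
\end{equation}
At each fixed $s$, these equations are solvable for small $\eps$, and
\begin{equation}
\Phi_N\equiv\gamma s\sum_{j=1}^Nc_j(\p_s-ia_j)\tl P_j=\Phi(v_0;s)+O(\eps^N).\label{eq:Nforce}
\end{equation}
In place of Eq.~(\ref{eq:assump}), this requires only the smoothness and moment conditions of Appendix~\ref{App4}, which allow unbounded rates. The case $N=1$, $a_1=v_0=0$ is the KSSH formula $\Phi_1=\gamma s\,\p_s\log\tl P_1$. Adding one measurement with $a_2=a$ gives
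\begin{equation}
\Phi_2=\Phi_1\,\frac{ia}{\p_s\log(\tl P_2/\tl P_1)}.\label{eq:two}
\end{equation}
As $s\to0$, the correction factor becomes the ratio of the bare mobility $1/\gamma$ to the measured mobility.

{\it Completeness and its violation.}
For $K=F_1=0$, the operator $A$ is proportional to the annihilation operator of a harmonic oscillator. The $P_f$ are then coherent states, whose completeness is classical~\cite{Bargmann,Perelomov}. For state-independent kicks and $F_1=0$, the $P_f$ are translates of one function, and completeness is again a matter of Fourier analysis. State dependence destroys this translation structure. What survives under (a) or (b) is that $A^\dagger-z$ is bounded below uniformly over the whole complex $z$ plane. Liouville's theorem then excludes any function orthogonal to all the $P_f$.

The mechanism fails if $A^\dagger$ acquires a complex eigenvalue, and this can happen. Take $F_1=0$ and any $\gamma,D>0$. Let $\psi\ge0$, $\chi$, and $\zeta\ge0$ be smooth functions of compact support such that

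(i) $\sum_n\psi(V+2\pi n)=1/2\pi$, and hence $\int dV\,\psi e^{inV}=\delta_{n0}$;

(ii) $0\le\chi\le1$, $|\chi'|\le1/8$, and $\chi=1$ on the support of $\psi$;

(iii) $\zeta=1$ on the support of $\chi$.

\noindent Put $Q(U)\equiv\chi(U)e^{iU}$ and
\begin{equation}
\mu(U)\equiv i\chi'e^{iU}+(\gamma UQ'-DQ'')/\lambda,
\end{equation}
with $\lambda$ so large that $|\mu|\le1/4$. For $|\beta|\le1/4$, let the rate of jumps from $U$ to $V$ be
\begin{align}
\lambda\zeta(U)\psi(V)\big\{1&+2\,{\rm Re}[\mu^*(U)e^{iV}]\notag\\
&+\beta\,{\rm Re}\,Q'(U)\cos2V\big\}.\label{eq:counter}
\end{align}
This rate is nonnegative, smooth, and compactly supported, so it satisfies Eq.~(\ref{eq:assump}) for some $W_*$ and $v_*$. By (i)--(iii), the generator maps $Q$ to
\begin{equation}
(f-\gamma U)Q'+DQ''+\lambda(\mu-Q)=(f+i\lambda)Q'.
\end{equation}
Stationarity therefore forces $\la Q'\ra_f=0$ for every real $f$. The $\beta$ term leaves the total jump rate unchanged, and it contributes $\beta\lambda\psi(V)\cos2V\,{\rm Re}\la Q'\ra_f=0$ to the steady master equation. Thus {\it the baths (\ref{eq:counter}) with different $\beta$ have identical steady PDFs at every force}. A restriction such as (a) or (b) is indispensable.

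Infinitely many forces are also needed for an exact result. Suppose that the rate of jumps from $U$ to $V$ has a positive lower bound on some rectangle. Given $P_1,\dots,P_N$, choose a small smooth function $g_1(U)g_2(V)\not\equiv0$ supported in the rectangle, with $g_1$ orthogonal to these PDFs and $\int g_2=0$. Adding it to the rate changes none of them.

{\it Example: granular rotor at finite mass ratio.}
We apply Eq.~(\ref{eq:Nforce}) to the Boltzmann-Lorentz model of a thin plate under viscous friction~\cite{KSSH1}. The plate has width $w$ and radius of inertia $R_I$, and $\eps$ is the mass ratio of a grain to the plate. The angular velocity $\omega$ plays the role of $v$, and $f$ is a torque. Let $p(u)$ be the PDF of the grain velocity normal to the plate, which we take to be even. The collision rule of Ref.~\cite{KSSH1} gives
\begin{align}
\Phi(\omega;s)={}&\nu\int_{-w/2}^{w/2}dx\int du\,p(u)|u-\omega x|\notag\\
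&\times\big[e^{isb(x)(u-\omega x)}-1\big]-Ds^2.\label{eq:rotor}
\end{align}
Here $b(x)\equiv(1+e_r)x/(R_I^2+\eps x^2)$, $e_r\le1$ is the restitution coefficient, and $\nu$ is the number density times the height of the plate. The collision rate is unbounded in $\omega$, so Eq.~(\ref{eq:assump}) does not hold. The conditions for Eq.~(\ref{eq:Nforce}) at $v_0=0$ do hold for smooth $p$, even at zero temperature (Appendix~\ref{App4}).

The KSSH formula has the bias
\begin{equation}
\Phi_1=\Phi(0;s)\left[1+\frac{\eps\,\p_\omega\Phi(0;s)}{i\gamma s}\right]+O(\eps^2).\label{eq:bias}
\end{equation}
For $s\to0$, the bracket tends to $1-\gamma_A/\gamma$. To leading order, the athermal friction is
\begin{equation}
\gamma_A=\frac{\eps\nu(1+e_r)w^3}{6R_I^2}\int du\,|u|p(u).
\end{equation}
Reference~\cite{KSSH1} uses $p(u)=(1+|u|)e^{-|u|}/4$, $\nu=e_r=R_I=1$, $w=\sqrt{12}$, $\gamma=2$, and $\eps=0.01$. These values give $\gamma_A/\gamma\simeq0.10$. The first-order term thus lowers the inferred noise intensity by about ten percent, although the mass ratio is only one percent. Equation~(\ref{eq:two}) cancels this term at every $s$, without any model of the collisions.

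{\it Conclusion.}
We have shown that the non-Gaussian Langevin equation is the first term of a convergent expansion, with the error bounds (\ref{eq:path}) and (\ref{eq:series}). We have also shown that driven steady states determine the full state-dependent bath at finite system size through Eq.~(\ref{eq:inverse}), and that this can fail for small systems. Equation~(\ref{eq:Nforce}) raises the accuracy of the KSSH formula from $\eps$ to $\eps^N$ with $N$ measurements.

Our two main results assume one dimension, bounded rates, and $\gamma,\mc T>0$. In particular, they do not cover the purely dry friction treated formally in Ref.~\cite{KSSH2}. Whether completeness extends to hard-core collisions, to zero temperature, or to higher dimensions remains open.

\appendix

\section{Steady states and the bound on trajectories}\label{App1}
Let $k_*(r)$ be the integral of $W_*$ over $(r,\infty)$ for $r>0$, and over $(-\infty,r)$ for $r<0$. Equation~(\ref{eq:assump}) gives
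\begin{equation}
|k(v;r)|\le k_*,\quad|k(v;r)-k(v';r)|\le k_*\frac{|v-v'|}{v_*},\label{eq:kbound}
\end{equation}
where $k_*\le m_0$, $\int k_*=m_1$, and $\int|r|k_*=m_2/2$. By Young's inequality, $K$ and $K^\dagger$ have norm at most $m_1$ on $L^2$.

We construct the process by thinning. Candidate kicks $Y$ arrive at rate $W_*(Y)$, each with a uniform random number in $[0,1]$. A candidate is accepted if this number is below $W(\eps V;Y)/W_*(Y)$. Since $(F-f)X\ge\gamma X^2$, It\^o's formula gives
\begin{equation}
\frac{d\la X^2\ra}{dt}\le-2\gamma\la X^2\ra+2m_1\la|X|\ra+2D+m_2.\label{eq:Lyap}
\end{equation}
The right-hand side is negative when $\la X^2\ra>\sigma^2$, so the bound $\la X^2\ra\le\sigma^2$ is preserved in time.

No candidate arrives during a time $t$ with probability $e^{-m_0t}$. The transition probability therefore dominates a multiple of that of a nondegenerate diffusion, and compact sets are small sets. Together with the drift condition behind Eq.~(\ref{eq:Lyap}), this implies a unique steady state with finite second moment by the Foster-Lyapunov criterion~\cite{MeynTweedie}. Equation~(\ref{eq:Lyap}) then gives $\la X^2\ra_f\le\sigma^2$. The same statements hold for Eq.~(\ref{eq:NGL}).

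To prove Eq.~(\ref{eq:path}), we drive both processes by the same Gaussian noise, candidates, and uniform numbers. Between kicks, $|\hat V-\hat V^0|$ decays at a rate of at least $\gamma$, because $F_1$ is nondecreasing. A kick $Y$ is accepted by only one of the processes at a rate of at most $\delta|X|W_*(Y)$. Hence
\begin{equation}
\frac{d}{dt}\la|\hat V-\hat V^0|\ra\le-\gamma\la|\hat V-\hat V^0|\ra+\delta m_1\sigma,
\end{equation}
and Eq.~(\ref{eq:path}) follows.

In the steady state, Eq.~(\ref{eq:master}) says that $(A-f)P_f$ equals a constant $c$ in the sense of distributions. Both $(F-f)P_f$ and $KP_f$ have finite total mass. Thus $P_f$ is $cV/D$ plus a bounded function, and normalization requires $c=0$. This proves Eq.~(\ref{eq:eigen}) and shows that $P_f$ is bounded, with $P_f'\in L^1$.

It follows that $P_f$ and $(\gamma V+D\p_V)P_f$ belong to $L^2$. In other words, $P_f$ lies in the domain of the annihilation operator,
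\begin{equation}
\mc D\equiv\{h\in L^2:\ Vh,\ h'\in L^2\}.
\end{equation}
Since $F_1$ and $K$ are bounded, $A$ and $A^\dagger=F-D\p_V-K^\dagger$ are closed and mutually adjoint on $\mc D$. Finally, integration by parts gives
\begin{equation}
\la(A^\dagger-f)h\ra_f=0\label{eq:identity}
\end{equation}
for any bounded, locally Lipschitz $h$ whose derivative grows at most linearly.

\section{Convergence of the expansion}\label{App2}
Iterating a Stein equation such as Eq.~(\ref{eq:Stein}) is the perturbation method of Ref.~\cite{BCX}, and its semigroup solution is standard (see, e.g., Ref.~\cite{Arras}). The additional ingredient here is the weighted estimate (\ref{eq:S2}), which makes the iteration contract uniformly in $\mc T$ although $\Delta$ is not uniformly small.

We write $B_0\equiv A_0^\dagger-f$, so that the generator of Eq.~(\ref{eq:NGL}) is $L_0=-B_0\p_V$. If $h$ is bounded and $B_0h=\varphi-c$, then Eq.~(\ref{eq:identity}) for the frozen model gives $c=\la\varphi\ra_f^0$.

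Two solutions of Eq.~(\ref{eq:NGL}) with common noise approach each other at a rate of at least $\gamma$. Therefore $e^{tL_0}$ reduces Lipschitz constants by the factor $e^{-\gamma t}$. This has two consequences. First, a bounded solution of Eq.~(\ref{eq:Stein}) is unique: if $B_0h=0$, the primitive of $h$ is invariant under $e^{tL_0}$ and must be constant. Second, for Lipschitz $\varphi$ the solution is $S\varphi=\p_V\int_0^\infty dt\,(e^{tL_0}\varphi-\la\varphi\ra_f^0)$, and
\begin{equation}
\sup|S\varphi|\le\sup|\varphi'|/\gamma.\label{eq:S1}
\end{equation}
If $F_1$ is not smooth, we mollify it and pass to the limit. This is allowed because Eqs.~(\ref{eq:S1}) and (\ref{eq:Stein}) bound $h$ and $h'$ locally, uniformly in the mollification.

Next, let $g$ be continuous with $|g|\le|X|$. Define the convex function $\mc U(X)\equiv\int_0^X(F-f)$, together with $Z\equiv\int e^{-\mc U/D}$ and $\bar g\equiv Z^{-1}\int ge^{-\mc U/D}$. The function
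\begin{equation}
h_G(X)\equiv\frac{e^{\mc U(X)/D}}{D}\int_X^\infty(g-\bar g)e^{-\mc U/D}
\end{equation}
solves $(F-f-D\p_V)h_G=g-\bar g$. From $|g|\le|\mc U'|/\gamma$ we obtain $|\bar g|\le2D/\gamma Z$.

For $X\ge0$, the term containing $g$ is at most $1/\gamma$ in absolute value. Convexity gives $\mc U(X+y)-\mc U(X)\ge\mc U(y)$ for $y\ge0$, so the term containing $\bar g$ is at most $|\bar g|Z/D\le2/\gamma$. For $X<0$ we use the integral over $(-\infty,X)$ instead. Thus $|h_G|\le3/\gamma$.

The function $K_0^\dagger h_G$ has the derivative
\begin{equation}
\int dY\,W(v_f;Y)[h_G(X+Y)-h_G(X)],
\end{equation}
which is bounded by $6m_0/\gamma$. Applying $B_0$ to $h_G+S(K_0^\dagger h_G)$ gives $g$ up to a constant, so this function is $Sg$. With Eq.~(\ref{eq:S1}), we arrive at
\begin{equation}
\sup|Sg|\le\frac3\gamma\left(1+\frac{2m_0}{\gamma}\right).\label{eq:S2}
\end{equation}

For bounded continuous $h$, the function $\Delta h$ is continuous, and Eq.~(\ref{eq:kbound}) gives $|\Delta h|\le\delta m_1|X|\sup|h|$. Using Eq.~(\ref{eq:S1}) once and Eq.~(\ref{eq:S2}) repeatedly, we find
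\begin{equation}
|(\Delta S)^N\varphi|\le\frac{\delta m_1}{\gamma}\theta_1^{N-1}|X|\le\theta_1^N|X|.
\end{equation}
Since $A^\dagger-f=B_0-\Delta$, Eq.~(\ref{eq:identity}) with $h=S\varphi$ reads
\begin{equation}
\la\varphi\ra_f=\la\varphi\ra_f^0+\la\Delta S\varphi\ra_f.
\end{equation}
After $N$ iterations the remainder is $\la(\Delta S)^N\varphi\ra_f$. The bound $\la|X|\ra_f\le\sigma$ completes the proof of Eq.~(\ref{eq:series}).

\section{Completeness of the steady PDFs}\label{App3}
In this appendix $\|\cdot\|$ is the $L^2$ norm.

\subsection{Uniform lower bound}
We first show that there is a constant $\kappa>0$ such that
\begin{equation}
\|(A^\dagger-z)h\|\ge\kappa\|h\|\quad\text{for all }z\in\mathbb C,\ h\in\mc D.\label{eq:lower}
\end{equation}
Write $z=f+i\eta$ and $\Pi\equiv D\p_V+i\eta$. Integration by parts gives
\begin{align}
\|(F-f\mp\Pi)h\|^2={}&\|(F-f)h\|^2+\|\Pi h\|^2\notag\\
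&\pm D\int|h|^2dF.\label{eq:commutator}
\end{align}
Subtracting the two identities and using $dF\ge\gamma\,dV$, we obtain $\|(F-f-\Pi)h\|^2\ge2\gamma D\|h\|^2$. Under condition (b), Eq.~(\ref{eq:lower}) therefore holds with $\kappa=\gamma\sqrt{2\mc T}-m_1$.

Under condition (a), we freeze the rate at $v_f=\eps f/\gamma$ and consider $B\equiv\gamma X-\Pi-K_0^\dagger$. Note that $A^\dagger-z=B-\Delta$. In the representation $h=\int ds\,e^{isX}\tl h(s)$, the operator $B$ acts as
\begin{equation}
i[\gamma\p_s-q(s)],\qquad q(s)\equiv\eta-\Phi(v_f;s)/s.
\end{equation}
We have ${\rm Re}\,q=\eta+Ds+\rho(s)$, with
\begin{equation}
\rho(s)\equiv\int dY\,W(v_f;Y)\frac{1-\cos sY}{s}.
\end{equation}
The function $\rho$ is continuous, has the sign of $s$, and obeys $|\rho|\le m_1$. Hence ${\rm Re}\,q$ has a zero $s_0$, and ${\rm Re}\,q(s)\ge D(s-s_0)-m_1$ for $s\ge s_0$.

Put $R\equiv\gamma\tl h'-q\tl h$. Since $\tl h$ is bounded for $h\in\mc D$, we may integrate this equation from $+\infty$:
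\begin{equation}
\tl h(s)=-\frac1\gamma\int_0^\infty du\,e^{-\int_s^{s+u}q/\gamma}R(s+u).
\end{equation}
For $s\ge s_0$, this implies
\begin{equation}
|\tl h(s)|\le\frac1\gamma\int_0^\infty du\,e^{m_1u/\gamma-\mc Tu^2/2}|R(s+u)|.
\end{equation}
For $s\le s_0$, integration from $-\infty$ gives the same bound with $R(s-u)$. Minkowski's inequality on each half-line and Plancherel's theorem yield
\begin{equation}
\|h\|\le C\|Bh\|,\label{eq:frozen}
\end{equation}
with $C$ as in Eq.~(\ref{eq:conda}). The constant is independent of $z$.

Equation~(\ref{eq:commutator}) with the upper sign also gives
\begin{equation}
\gamma\|Xh\|\le\|Bh\|+m_1\|h\|\le(1+m_1C)\|Bh\|.
\end{equation}
From Eq.~(\ref{eq:kbound}) and $|X|\le|X+r|+|r|$, we have
\begin{equation}
\|\Delta h\|\le\delta\left(m_1\|Xh\|+\frac{m_2}{2}\|h\|\right)\le\theta_2\|Bh\|.
\end{equation}
Thus $\|(A^\dagger-z)h\|\ge(1-\theta_2)\|Bh\|$, and Eq.~(\ref{eq:lower}) holds with $\kappa=(1-\theta_2)/C$.

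\subsection{Application of Liouville's theorem}
The argument uses the analytic dependence of eigenvectors on the eigenvalue, which is familiar from Cowen-Douglas theory~\cite{CowenDouglas}. We give it in full.

By Eq.~(\ref{eq:lower}), $A^\dagger-z$ is injective and has a closed range $\mc R_z$. The codimension of the range of a closed operator bounded below by $\kappa$ is unchanged by a bounded perturbation of norm less than $\kappa$~\cite{Kato}. Equation~(\ref{eq:lower}) remains valid when $W$ is replaced by $\tau W$ with $0\le\tau\le1$, so we may compute the codimension at $\tau=0$. There the orthogonal complement of the range is spanned by $\exp[-\int^V(F-z^*)/D]$. Hence $\mc R_z$ has codimension one for every $z$. For real $f$, Eq.~(\ref{eq:eigen}) shows that $\mc R_f$ is exactly the orthogonal complement of $P_f$.

Suppose that $g\in L^2$ is orthogonal to all the $P_j$. The set $\mc Z\equiv\{z:g\in\mc R_z\}$ then contains every $f_j$. Fix any $z_0\in\mathbb C$ and choose $g_0\notin\mc R_{z_0}$. The map
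\begin{equation}
(h,a)\mapsto(A^\dagger-z)h+ag_0
\end{equation}
from $\mc D\times\mathbb C$ to $L^2$ has a bounded inverse at $z=z_0$. By the Neumann series, the inverse exists and is analytic near $z_0$. Therefore
\begin{equation}
g=(A^\dagger-z)h(z)+a(z)g_0
\end{equation}
with analytic $h(z)$ and $a(z)$, and $\mc Z$ is locally the zero set of $a$.

The set of accumulation points of $\mc Z$ is closed. It is open by the identity theorem, and it is nonempty because the $f_j$ are bounded and distinct. It is thus the whole plane, and $g=(A^\dagger-z)h(z)$ for all $z$.

By injectivity, the local solutions $h(z)$ combine into one entire $L^2$-valued function. Equation~(\ref{eq:lower}) gives $\|h(z)\|\le\|g\|/\kappa$, so $h(z)$ is a constant $h$ by Liouville's theorem. Comparing two values of $z$ gives $h=0$, and hence $g=0$. This proves completeness.

\subsection{Inverse formula and uniqueness}
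For fixed $V$, the function $U\mapsto k(\eps U;V-U)$ belongs to $L^2$ by Eq.~(\ref{eq:kbound}). Its inner product with $P_j$ is $(KP_j)(V)$. This is continuous in $V$ and equals $J_j(V)$ by Eq.~(\ref{eq:eigen}). The $P_j$ have distinct eigenvalues, so they are linearly independent and $G_N$ is invertible. The sum in Eq.~(\ref{eq:inverse}) is then the orthogonal projection of $k(\eps U;V-U)$ onto the span of $P_1,\dots,P_N$. By completeness, it converges to that function.

Let $L=-A^\dagger\p_V$ be the generator at zero force. Let $L'$ be another generator with $L'\varphi\in L^2$ for all $\varphi\in C_c^\infty$, and suppose that $P_j$ is stationary for $L'+f_j\p_V$ for every $j$. Then $(L-L')\varphi$ is orthogonal to all the $P_j$, and so it vanishes. Note that $L'$ need not satisfy Eq.~(\ref{eq:assump}), (a), or (b).

\section{Accuracy of the $N$-force formula}\label{App4}
\subsection{General case}
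In this appendix $X\equiv V-v_0/\eps$ and $\la\cdots\ra_j\equiv\la\cdots\ra_{f_j}$. The rate $W$ may itself depend on $\eps$. We assume that the moments $\la|X|^{N+2}\ra_j$ stay bounded as $\eps\to0$, and that
\begin{equation}
|\p_v^n[\Phi(v;s)+Ds^2]|\le M|s|[1+(v-v_0)^2]\label{eq:smooth}
\end{equation}
for $0\le n\le N$, with $M$ independent of $\eps$.

Stationarity of $\la e^{isX}\ra_j$ gives an exact moment condition of the type used in Ref.~\cite{Hansen}:
\begin{equation}
\gamma s(\p_s-ia_j)\tl P_j=\la\Phi(v_0+\eps X;s)e^{isX}\ra_j.\label{eq:moment}
\end{equation}
We expand $\Phi$ in $\eps X$, multiply by $c_j$, and sum over $j$. Equation~(\ref{eq:weights}) removes the orders $1,\dots,N-1$, which leaves
\begin{equation}
|\Phi_N-\Phi(v_0;s)|\le\frac{M|s|\eps^N}{N!}\sum_j|c_j|\la|X|^N(1+\eps^2X^2)\ra_j.
\end{equation}
It remains to show that the $c_j$ exist and stay bounded.

By Eq.~(\ref{eq:smooth}) with $n=1$, Eq.~(\ref{eq:moment}) becomes
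\begin{equation}
\p_s\tl P_j=\left[ia_j+\frac{\Phi(v_0;s)}{\gamma s}\right]\tl P_j+O(\eps).
\end{equation}
On bounded intervals of $s$, this gives $\tl P_j=e^{isa_j}\tl P^0+O(\eps)$, where $\tl P^0\equiv\exp\int_0^sds'\,\Phi(v_0;s')/\gamma s'$. The modulus of $\tl P^0$ is bounded away from zero by Eq.~(\ref{eq:smooth}) with $n=0$.

The moment assumption bounds the first $N+2$ derivatives of each $\tl P_j$. By the Arzel\`a-Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which the $\tl P_j$ converge, together with $N$ derivatives. The limits have the form $e^{isa_j}\Lambda(s)$, with a common function $\Lambda$ that has no zeros. The determinant of Eq.~(\ref{eq:weights}) is a Wronskian, and its modulus tends to
\begin{equation}
|\Lambda(s)|^N\prod_{j<l}|a_j-a_l|\ne0.
\end{equation}
The determinant is therefore bounded away from zero for small $\eps$, while the matrix elements are bounded. This proves Eq.~(\ref{eq:Nforce}).

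For $N=2$, solving Eq.~(\ref{eq:weights}) gives Eq.~(\ref{eq:two}). Under the same assumptions with $N=2$, we expand Eq.~(\ref{eq:moment}) for $a_1=0$ to first order and use $\la Xe^{isX}\ra_1/\tl P_1=\Phi_1/i\gamma s$. This gives Eq.~(\ref{eq:bias}).

\subsection{Granular rotor}
We take $v_0=0$. We assume that $p$ has finite moments of all orders and that $\int du\,(1+u^2)|p^{(n)}(u)|<\infty$ for $n\le N$. The exponential distribution of Ref.~\cite{KSSH1} satisfies this for $N\le3$.

Substituting $r=u-\omega x$ in Eq.~(\ref{eq:rotor}), we obtain
\begin{align}
\p_\omega^n(\Phi+Ds^2)={}&\nu\int dx\,x^n\int dr\,|r|\,p^{(n)}(r+\omega x)\notag\\
&\times(e^{isb(x)r}-1).
\end{align}
Since $|e^{isbr}-1|\le|sbr|$ and $b$ is bounded uniformly in $\eps$, Eq.~(\ref{eq:smooth}) follows.

A collision maps $X$ to $(1-\eps xb)X+bu$. Because $0\le\eps xb\le2$, it increases $|X|$ by at most $|bu|$. Its rate is at most $\nu p(u)(|u|+\eps|xX|)$. For even $n$, the generator applied to $X^n$ is therefore bounded above by
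\begin{equation}
-n\gamma X^n+c(1+\eps|X|)(1+|X|^{n-1}),
\end{equation}
with $c$ independent of $\eps$. For small $\eps$ this is at most $c'-n\gamma X^n/2$, again with an $\eps$-independent constant. Every steady state then obeys $\la X^n\ra_j\le2c'/n\gamma$, which verifies the moment assumption.

\end{document}
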